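\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.12in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Cone metrics with bounded curvature]
{Existence of K\"ahler cone metrics with bounded curvature}
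\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C55; Secondary 32Q15, 32Q20}
\keywords{K\"ahler metrics with cone singularities, bounded curvature, normal bundle sequence, sectional curvature}

\begin{document}

\begin{abstract}
For every \(\beta>0\) we determine which K\"ahler classes contain a metric of bounded curvature with cone angle \(2\pi\beta\) along a compact smooth divisor \(D\). When \(1/2<\beta<1\), the condition is that the normal bundle sequence splits holomorphically and a class in \(H^1(D,N^*)\) vanishes. It is already forced by a one-sided bound on the sectional curvature, with no assumption on the asymptotics of the metric. A ruled surface shows that splitting alone, the condition proposed by Donaldson, is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A K\"ahler metric with cone angle \(2\pi\beta\) along a smooth divisor \(D\subset X\) is modelled on a flat cone, but its curvature need not be bounded near \(D\); see \cite{Rubinstein} for background. If \(\beta\le1/2\), the standard reference metrics do have bounded curvature \cite{Brendle,JMR}. For larger angles, and first of all for
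\begin{equation}\label{eq:range}
 \frac12<\beta<1,
\end{equation}
one would like to know when there is any cone metric with bounded curvature.

Arezzo--Della Vedova--La Nave \cite{ADVLN} studied this question for divisors with a holomorphic tubular neighbourhood. They reported Donaldson's proposal that the right condition is the holomorphic splitting of
\begin{equation}\label{eq:sequence}
 0\longrightarrow TD\longrightarrow TX|_D\longrightarrow N\longrightarrow0,
\end{equation}
where \(N\) is the normal bundle. De Borbon \cite{dB} recently proved that, in the range \eqref{eq:range}, splitting is necessary for \emph{admissible} metrics. These are the metrics whose potentials have a prescribed expansion along \(D\), with estimates on all derivatives of the remainder. That result leaves open both the necessity for general cone metrics and the sufficiency.

Here we give the exact criterion. Contracting a K\"ahler form \(\omega_0\) with a holomorphic splitting \(\sigma\colon N\to TX|_D\) produces a class \(c_\sigma(\omega_0)\in H^1(D,N^*)\). For compact \(D\) and \(\beta\) as in \eqref{eq:range}, Theorem~\ref{thm:main} says that
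\begin{quote}
\emph{the class of \(\omega_0\) contains a cone metric with bounded curvature if and only if \eqref{eq:sequence} has a holomorphic splitting \(\sigma\) with \(c_\sigma(\omega_0)=0\).}
\end{quote}
For the necessity we assume only that the metric is quasi-isometric to the flat model and that its sectional curvature is bounded on one side. The bound can even be relaxed to \(o(\rho^{1-2\beta})\), where \(\rho\) is the modulus of a defining function of \(D\), and this is sharp.

The condition on \(c_\sigma\) cannot be dropped. We exhibit a projective surface and a curve for which \eqref{eq:sequence} splits, but no cone metric, in any class, has bounded curvature. Thus Donaldson's condition is not sufficient on compact manifolds. On a K\"ahler surface it is, however, exactly the condition for such a metric to exist in a neighbourhood of \(D\). Finally, Theorem~\ref{thm:all} gives the criterion for bounded curvature for every \(\beta>0\). For \(\beta>1\) it involves higher infinitesimal neighbourhoods of \(D\).

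\subsection*{Outline}

Section~\ref{sec:prelim} defines the class \(c_\sigma\) (Definition~\ref{def:class}) and the atlases in terms of which the general criterion is stated (Definition~\ref{def:atlas}). Section~\ref{sec:all} proves Theorem~\ref{thm:all}; the main step is the construction of normal coordinates from a curvature bound alone (Proposition~\ref{prop:normal}). Section~\ref{sec:splitting} treats one-sided bounds in the range \eqref{eq:range} (Theorems~\ref{thm:main} and~\ref{thm:local}). It then gives the sharp growth rate (Corollary~\ref{cor:growth}), the counterexample (Corollary~\ref{cor:ruled}), and the local statement for surfaces (Corollary~\ref{cor:surfaces}).

\section{Cone metrics and the obstruction class}\label{sec:prelim}

\subsection{Cone metrics}

Let \(X\) be a complex manifold of dimension \(n\ge2\), let \(D\) be a smooth divisor, and let \(s\) be the canonical section of \(\cO(D)\). An \emph{adapted chart} is a holomorphic chart \((z,y)=(z,y^2,\dots,y^n)\) onto the product of a disc and a ball, with \(D=\{z=0\}\). We shrink charts without comment. The index \(1\) refers to \(z\), and \(a,b,c\) refer to \(y\). We write \(\rho=|z|\), and \(dA\) for the area element in \(z\). A \emph{slice} is a hypersurface \(\{z=\text{const}\neq0\}\).

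Fix \(\beta>0\) and put \(w=z^\beta\). The model metric
\[
 g_\beta=|dw|^2+|dy|^2=\beta^2\rho^{2\beta-2}|dz|^2+|dy|^2
\]
is Euclidean in the \emph{cone coordinates} \((w,y)\), whose coordinate vector fields we denote by \(e_1=\partial_w\) and \(e_a=\partial_a\). Two branches of \(w\) differ by a constant factor of modulus one, so no estimate below depends on the branch.

\begin{definition}[Cone metrics]\label{def:cone}
A \emph{cone metric} of angle \(2\pi\beta\) is a smooth K\"ahler metric \(g\) on \(X\setminus D\) such that each point of \(D\) lies in an adapted chart where
\begin{equation}\label{eq:QI}
 C^{-1}g_\beta\le g\le Cg_\beta .
\end{equation}
It has \emph{bounded curvature} if \(|\Rm(g)|_g\) is bounded near each point of \(D\). It lies \emph{in the class of} a K\"ahler form \(\omega_0\) on \(X\) if its K\"ahler form is \(\omega=\omega_0+\ddb\varphi\) with \(\varphi\) continuous on \(X\).
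\end{definition}

In any holomorphic coordinates we have
\begin{equation}\label{eq:R}
 R_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}g_{k\bar l}
 +g^{p\bar q}\,\partial_ig_{k\bar q}\,\partial_{\bar j}g_{p\bar l}.
\end{equation}
We shall use this in the following two forms, with no summation in the second:
\begin{align}
 \partial_{\bar j}\Gamma^p_{ik}&=-g^{p\bar l}R_{i\bar jk\bar l},\label{eq:dbarGamma}\\
 \partial_i\partial_{\bar i}g_{k\bar k}&=|\nabla_i\partial_k|_g^2-R_{i\bar ik\bar k}.\label{eq:bochner}
\end{align}

\begin{lemma}[Local potentials]\label{lem:potential}
Near each point of \(D\), a cone metric has a continuous potential \(\Phi\), unique up to a pluriharmonic function. If \(1/2<\beta<1\), then \(\Phi\) is \(C^1\).
\end{lemma}

\begin{proof}
Let \(\omega_\beta=\ddb(|w|^2+|y|^2)\). The positive forms \(\omega\) and \(C\omega_\beta-\omega\) have finite mass, so by the Skoda--El Mir theorem \cite[Chapter~III]{Demailly} their extensions by zero are closed. They have plurisubharmonic potentials \(\Phi\) and \(\Phi'\), whose sum is continuous. Both are upper semicontinuous, hence both are continuous. Uniqueness holds because a continuous function which is pluriharmonic off \(D\) is pluriharmonic.

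Now let \(1/2<\beta<1\). On each disc \(\{y=\text{const}\}\) the function \(\Phi\) is bounded, and \(\Phi_{z\bar z}=O(\rho^{2\beta-2})\) is bounded in \(L^p\) for some \(p>2\). So \(\Phi(\cdot,y)\) is bounded in \(C^{1,\alpha}\) for some \(\alpha>0\), uniformly in \(y\). On the slices the Laplacian of \(\Phi\) is uniformly bounded, so \(\Phi(z,\cdot)\) is bounded in \(C^{1,\alpha}\), uniformly in \(z\). Since \(\Phi\) is continuous, the Arzel\`a--Ascoli theorem shows that its first derivatives are continuous.
\end{proof}

\begin{remark}\label{rem:richberg}
If \(X\) is compact and \(\beta<1\), then \(\omega\) dominates a Hermitian form. By Lemma~\ref{lem:potential} and Richberg's approximation theorem \cite[Chapter~I, \S5]{Demailly}, every cone metric then lies in the class of some K\"ahler form.
\end{remark}

\subsection{The obstruction class}

Let \(\sigma\colon N\to TX|_D\) be a holomorphic splitting of \eqref{eq:sequence}. For a \(C^1\) function \(\phi\), the composition \(\partial\phi\circ\sigma\) is a section of \(N^*\) over \(D\). It is holomorphic when \(\phi\) is pluriharmonic.

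\begin{definition}[Obstruction class]\label{def:class}
Let \(\eta\) be a smooth closed real \((1,1)\)-form on \(X\), with local potentials \(\phi\). The forms \(\bar\partial(\partial\phi\circ\sigma)\) glue to a \(\bar\partial\)-closed \(N^*\)-valued \((0,1)\)-form on \(D\). We denote its Dolbeault class by
\[
 c_\sigma(\eta)\in H^1(D,N^*).
\]
\end{definition}

The class \(c_\sigma(\eta)\) is linear in \(\eta\), and it vanishes if \(\eta\) has a global smooth potential.

\subsection{Atlases}

A holomorphic germ \(f=\sum_jf_j(y)z^j\) at a point of \(D\) is called \emph{\(\beta\)-regular} in the chart \((z,y)\) if
\[
 f_j=0\qquad\text{whenever }0<j<2\beta\text{ and }j\neq\beta .
\]

\begin{definition}[\(\beta\)-atlases]\label{def:atlas}
A family of adapted charts \((z_\alpha,y_\alpha)\) covering \(D\) is a \emph{\(\beta\)-atlas} if, at each point of \(D\) lying in two charts \(\alpha\) and \(\gamma\), the components of \(y_\alpha\) are \(\beta\)-regular in the chart \(\gamma\) and
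\begin{equation}\label{eq:ztransition}
 z_\alpha=u_{\alpha\gamma}(y_\gamma)\,z_\gamma+O\bigl(|z_\gamma|^{\lceil\beta\rceil+1}\bigr).
\end{equation}
It is \emph{compatible with \(\omega_0\)} if \(\omega_0\) has potentials \(\phi_\alpha\) on the charts such that, near each such point, \(\phi_\gamma-\phi_\alpha\) is the real part of a function which is \(\beta\)-regular in the chart \(\gamma\).
\end{definition}

Call a holomorphic function, possibly multivalued, \emph{tame} in a chart if its first and second derivatives in the cone coordinates are bounded near the point under consideration.

\begin{lemma}\label{lem:tame}
A holomorphic germ is \(\beta\)-regular if and only if it is tame. Condition \eqref{eq:ztransition} holds if and only if \(z_\alpha^\beta\) is tame in the chart \(\gamma\).
\end{lemma}

\begin{proof}
We have
\[
 \partial_wz^t=\beta^{-1}t\,z^{t-\beta},\qquad
 \partial_w^2z^t=\beta^{-2}t(t-\beta)\,z^{t-2\beta}.
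\]
This gives the first statement. For the second, write \(z_\alpha=zu(z,y)\) and \(z_\alpha^\beta=\sum_{j\ge0}b_j(y)z^{\beta+j}\). This is tame exactly when \(b_j=0\) for \(0<j<\beta\), that is, when \(u(z,y)=u(0,y)+O(\rho^{\lceil\beta\rceil})\).
\end{proof}

\begin{lemma}\label{lem:atlas-splitting}
Let \(1/2<\beta<1\). A \(\beta\)-atlas compatible with \(\omega_0\) exists if and only if there is a holomorphic splitting \(\sigma\) with \(c_\sigma(\omega_0)=0\).
\end{lemma}

\begin{proof}
In this range \eqref{eq:ztransition} is automatic, and \(f\) is \(\beta\)-regular when \(\partial_zf|_D=0\). So a \(\beta\)-atlas is one in which the fields \(\partial_{z_\alpha}|_D\) span the same line bundle, and it defines a splitting \(\sigma\). Every splitting arises in this way, after changes of coordinates \(y\mapsto y+zV(y)\).

Compatibility says that the sections \(\partial\phi_\alpha\circ\sigma\) agree on overlaps, which implies \(c_\sigma(\omega_0)=0\). Conversely, if \(c_\sigma(\omega_0)=0\), there is a global smooth section \(\xi\) of \(N^*\) such that \(\partial\phi_\alpha\circ\sigma-\xi=h_\alpha(y_\alpha)\,dz_\alpha\) with \(h_\alpha\) holomorphic. The potentials \(\phi_\alpha-2\re(z_\alpha h_\alpha)\) are then as required.
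\end{proof}

\section{Bounded curvature and adapted normal coordinates}\label{sec:all}

\begin{theorem}[Arbitrary cone angle]\label{thm:all}
Let \((X,\omega_0)\) be a K\"ahler manifold, let \(D\subset X\) be a compact smooth divisor, and let \(\beta>0\). The class of \(\omega_0\) contains a cone metric of angle \(2\pi\beta\) with bounded curvature if and only if there is a \(\beta\)-atlas compatible with \(\omega_0\).
\end{theorem}

\subsection{Construction of metrics}

It is enough to construct the metric near \(D\), by the following standard gluing.

\begin{lemma}\label{lem:glue}
Let \(D\) be compact. Suppose that \(\varphi\) is continuous on a neighbourhood \(U\) of \(D\), and that \(\omega_0+\ddb\varphi\) is a cone metric on \(U\). Then the class of \(\omega_0\) contains a cone metric on \(X\) which agrees with it near \(D\).
\end{lemma}

\begin{proof}
Choose a Hermitian metric on \(\cO(D)\) with \(|s|=1\) outside a compact set. For small \(\delta>0\), the function \(\psi=\delta\log|s|^2\) satisfies \(\omega_0+\ddb\psi>0\) on \(X\setminus D\). Take an open set \(U'\) with \(D\subset U'\Subset U\), and a constant \(c\) such that \(\varphi-c<\psi-1\) near \(\partial U'\). Use the regularized maximum \cite[Chapter~I, \S5]{Demailly} of \(\varphi-c\) and \(\psi\) on \(U'\), and \(\psi\) outside \(U'\). Near \(D\) this function equals \(\varphi-c\).
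\end{proof}

The next construction writes the potential as a smooth function of multivalued holomorphic functions. This device goes back to Sturm; see \cite[Lemma~3.14]{Rubinstein}.

\begin{proposition}\label{prop:construct}
In the setting of Theorem~\ref{thm:all}, if there is a \(\beta\)-atlas compatible with \(\omega_0\), then the class of \(\omega_0\) contains a cone metric with bounded curvature.
\end{proposition}

\begin{proof}
We may assume that the atlas is finite. Let \(\{\chi_\alpha\}\) be a partition of unity on \(D\) subordinate to it. On a small neighbourhood of \(D\) the functions \(\chi_\alpha(y_\alpha)\), extended by zero, are smooth and have positive sum. Put
\[
 \widehat\chi_\alpha=\frac{\chi_\alpha(y_\alpha)}{\sum_\gamma\chi_\gamma(y_\gamma)},
 \qquad
 \varphi=\sum_\alpha\widehat\chi_\alpha\bigl(\phi_\alpha(0,y_\alpha)-\phi_\alpha+M|z_\alpha|^{2\beta}\bigr),
\]
where \(M\) is a constant. Near a point of \(D\) in the chart \(\gamma\), the form \(\omega_0+\ddb\varphi\) has the potential \(\Phi_0+M\Phi_1\), with
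\[
 \Phi_0=\sum_\alpha\widehat\chi_\alpha\bigl(\phi_\alpha(0,y_\alpha)+\re f_{\gamma\alpha}\bigr),
 \qquad
 \Phi_1=\sum_\alpha\widehat\chi_\alpha|z_\alpha^\beta|^2 ,
\]
and \(\re f_{\gamma\alpha}=\phi_\gamma-\phi_\alpha\). These are smooth functions of \(y_\alpha\), \(f_{\gamma\alpha}\) and \(z_\alpha^\beta\), all of which are holomorphic and, by Lemma~\ref{lem:tame}, tame in the chart \(\gamma\). By the chain rule, in the cone coordinates of that chart, every derivative of \(\Phi_0\) or \(\Phi_1\) of type \((p,q)\) with \(p,q\le2\) is bounded.

The function \(\Phi_0\) is smooth on \(X\) and equals \(\phi_\gamma\) on \(D\). So the tangential block of its complex Hessian tends to \(\omega_0|_D\) as \(\rho\to0\), while the other entries stay bounded. Also \(\Phi_1=G|w|^2\) with \(G\) smooth and positive, so the complex Hessian of \(\Phi_1\) is \(G|dw|^2+o(1)\). Since \(D\) is compact, for large \(M\) the form \(\omega_0+\ddb\varphi\) is a cone metric near \(D\). Its curvature is bounded by \eqref{eq:R}, and Lemma~\ref{lem:glue} completes the proof.
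\end{proof}

\subsection{Adapted normal coordinates}

By \eqref{eq:dbarGamma}, a curvature bound makes the Christoffel symbols meromorphic up to a controlled error. We shall remove their polar parts by a change of coordinates. For polyhomogeneous flat metrics with \(\beta<1\), where there is no error term, such an argument appears in \cite{dBchsc}.

We use two elementary facts.
\begin{itemize}
\item[(I)] If \(f\) is smooth on a ball \(B\) and \(B'\Subset B\), then \(\sup_{B'}|f|\le C(\|f\|_{L^2(B)}+\sup_B|\bar\partial f|)\).
\item[(II)] If \(v\) is smooth and bounded on the punctured unit disc, and \(v_{z\bar z}\ge q-C\rho^{2\beta-2}\) with \(q\ge0\), then \(\int_{\rho<1/2}q\,dA\) is bounded in terms of \(C\), \(\beta\) and \(\sup|v|\).
\end{itemize}
The first follows from the Bochner--Martinelli formula. For the second, integrate by parts against cutoff functions equal to one on \(\{\eps\le\rho\le1/2\}\); their Laplacians can be taken bounded in \(L^1\) as \(\eps\to0\).

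\begin{lemma}[Polar parts]\label{lem:polar}
Let \(\mu\in\mathbb R\), and let \(f\) be smooth off \(D\) in an adapted chart. Suppose that, uniformly in \(y\),
\[
 |\partial_{\bar z}f|\le C\rho^{\mu+\beta-1},\qquad
 |\partial_{\bar b}f|\le C\rho^{\mu},\qquad
 \int|f|^2\rho^{2\beta-2\mu-2}\,dA\le C.
\]
Then
\[
 f=\sum_{\mu-\beta<j<\mu}c_j(y)z^j+O(\rho^\mu),
\]
where \(j\) runs over integers and the \(c_j\) are holomorphic.
\end{lemma}

\begin{proof}
Let \(m=\lfloor\mu\rfloor+1\), and choose \(\mu'\) with \(\mu<\mu'<\min(m,\mu+\beta)\). Then \(z^{-m}\partial_{\bar z}f=O(\rho^{\mu'-m-1})\), with exponent in \((-2,-1)\). Its Cauchy transform \(T\) in the variable \(z\) is therefore \(O(\rho^{\mu'-m})\). The function \(f-z^mT\) is holomorphic in \(z\neq0\) and satisfies the same integral bound as \(f\). So its Laurent series contains only powers \(j>\mu-\beta\), and
\[
 f=\sum_{\mu-\beta<j\le\mu}c_j(y)z^j+O(\rho^{\mu'})
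\]
uniformly in \(y\), with bounded \(c_j\). A term with \(j=\mu\) is \(O(\rho^\mu)\). For \(j<\mu\), the coefficient \(c_j\) is the uniform limit as \(\eps\to0\) of
\(\frac1{2\pi i}\oint_{\rho=\eps}fz^{-j-1}dz\). The \(\bar y\)-derivatives of this integral are \(O(\eps^{\mu-j})\), so \(c_j\) is holomorphic.
\end{proof}

\begin{proposition}[Adapted normal coordinates]\label{prop:normal}
Let \(g\) be a cone metric of angle \(2\pi\beta\), \(\beta>0\), with bounded curvature. Each point of \(D\) lies in an adapted chart in which \eqref{eq:QI} holds and all \(\nabla_{e_i}e_j\) are bounded. Moreover, in this chart \(g\) has a continuous potential \(\Phi\) with all \(e_i\Phi\) and \(e_ie_j\Phi\) bounded.
\end{proposition}

\begin{proof}
Start from any chart in which \eqref{eq:QI} holds. Integrating \eqref{eq:bochner}, written in cone coordinates, against a cutoff function on a slice shows that \(\nabla_{e_a}e_j\) is bounded in \(L^2\), uniformly over the slices. By \eqref{eq:dbarGamma} and (I), it is bounded pointwise. As \(\nabla\) is torsion-free, only \(\nabla_{e_1}e_1\) remains.

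Write
\[
 (\beta z^{\beta-1})^2\,\nabla_{e_1}e_1
 =\nabla_{\partial_z}\partial_z-\frac{\beta-1}{z}\partial_z
 =S^1\partial_z+S^a\partial_a .
\]
Applying (II) and \eqref{eq:bochner} to \(v=|e_1|_g^2\) gives \(\int\rho^{2\beta-2}|\nabla_{e_1}e_1|^2dA\le C\), that is,
\[
 \int\Bigl(|S^1|^2+\rho^{2-2\beta}\sum_a|S^a|^2\Bigr)dA\le C .
\]
By \eqref{eq:dbarGamma} and \eqref{eq:QI}, Lemma~\ref{lem:polar} applies to \(S^1\) with \(\mu=\beta-1\), and to \(S^a\) with \(\mu=2\beta-2\). Hence
\[
 S^1=P^1+O(\rho^{\beta-1}),\qquad S^a=P^a+O(\rho^{2\beta-2}).
\]
Here \(P^1\) and \(P^a\) are finite sums of terms \(c_j(y)z^j\) with \(c_j\) holomorphic, where \(j\ge0\) in \(P^1\), and \(j>\beta-2\) in \(P^a\). In particular \(j\ge-1\) in \(P^a\).

Consider the operator
\[
 Lf=f_{zz}-\frac{\beta-1}{z}f_z-P^1f_z-P^a\partial_af .
\]
For holomorphic \(V(y)\), the function \(L(z^tV)\) equals \(t(t-\beta)z^{t-2}V\) plus terms in \(z^{t-1},z^t,\dots\) with holomorphic coefficients. The function \(Ly^a=-P^a\) involves only powers \(z^{k-2}\) with \(k>\beta\), and \(Lz^\beta\) only powers \(z^{\beta+k-2}\) with \(k\ge1\), where \(k\) is an integer. Solving in increasing order of \(k\), we find holomorphic coefficients such that
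\[
 Y^a=y^a+\sum_{\beta<k<2\beta}z^kV^a_k(y),
 \qquad
 W=z^\beta\Bigl(1+\sum_{0<k<\beta}z^kv_k(y)\Bigr)
\]
satisfy \(LY^a=O(\rho^{2\beta-2})\) and \(LW=O(\rho^{2\beta-2})\).

Let \(f\) be one of \(Y^a\), \(W\). Then \(e_if\) and \(e_ae_if\) are bounded, so \((\nabla df)(e_a,e_i)\) is bounded. Also
\[
 (\nabla df)(\partial_z,\partial_z)
 =Lf-(S^1-P^1)f_z-(S^a-P^a)\partial_af=O(\rho^{2\beta-2}).
\]
Thus \(\nabla df\) is bounded. Now \(W=Z^\beta\) for a defining function \(Z\) of \(D\), and the Jacobian of \((w,y)\mapsto(W,Y)\) tends to the identity as \(\rho\to0\). So \((Z,Y)\) is an adapted chart in which \eqref{eq:QI} holds. The Christoffel symbols in its cone coordinates are the components of \(-\nabla dW\) and \(-\nabla dY^a\), and so they are bounded. We rename this chart \((z,y)\).

It remains to normalize a continuous potential \(\Phi\). Applying (II) to \(v=\Phi^2\) gives \(\int|\Phi_z|^2dA\le C\), so Lemma~\ref{lem:polar} applies to \(\Phi_z\) with \(\mu=\beta-1\). After subtracting from \(\Phi\) the pluriharmonic function \(2\re\sum_j c_jz^{j+1}/(j+1)\), we have that \(e_1\Phi\) is bounded. The gradient estimate for the Laplacian on the slices bounds \(e_a\Phi\).

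Put \(u=e_i\Phi\). The derivatives \(e_k\bar e_ju=g(\nabla_{e_k}e_i,\bar e_j)\) are bounded. A second use of the gradient estimate on the slices therefore bounds \(e_ae_i\Phi\). Applying (II) to \(v=|e_1\Phi|^2\) gives \(\int\rho^{2\beta-2}|e_1e_1\Phi|^2dA\le C\). Hence Lemma~\ref{lem:polar} applies with \(\mu=2\beta-2\), and yields
\[
 (\beta z^{\beta-1})^2e_1e_1\Phi
 =\Phi_{zz}-\frac{\beta-1}{z}\Phi_z
 =\sum_{\beta<k<2\beta}b_k(y)z^{k-2}+O(\rho^{2\beta-2})
\]
with \(b_k\) holomorphic. Subtracting \(2\re\sum_kb_kz^k/(k(k-\beta))\) from \(\Phi\) makes \(e_1e_1\Phi\) bounded and preserves the other bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
One direction is Proposition~\ref{prop:construct}. For the other, let \(\omega=\omega_0+\ddb\varphi\) have bounded curvature, and cover \(D\) by charts with potentials \(\Phi_\alpha\) as in Proposition~\ref{prop:normal}. The functions \(\phi_\alpha=\Phi_\alpha-\varphi\) are potentials of \(\omega_0\), and \(\phi_\gamma-\phi_\alpha=\Phi_\gamma-\Phi_\alpha\).

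In any of these charts, a holomorphic function \(f\) is tame if and only if \(|df|_g+|\nabla df|_g\) is bounded. This condition does not refer to the chart. It holds for \(y_\alpha^a\) and \(z_\alpha^\beta\). It also holds when \(\re f=\Phi_\gamma-\Phi_\alpha\), since then \(df=2\partial\Phi_\gamma-2\partial\Phi_\alpha\). By Lemma~\ref{lem:tame}, the charts form a \(\beta\)-atlas compatible with \(\omega_0\).
\end{proof}

\section{One-sided curvature bounds and holomorphic splitting}\label{sec:splitting}

From now on \(1/2<\beta<1\). Then \eqref{eq:QI} holds in every adapted chart if it holds in one. At each point of \(X\setminus D\), let \(K_+\) and \(K_-\) be the smallest nonnegative numbers such that all Riemannian sectional curvatures lie in \([-K_-,K_+]\). We consider the condition that each point of \(D\) has an adapted chart in which, for one of the two signs,
\begin{equation}\label{eq:small}
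 \int_{\{0<\rho<\eps\}}K_\pm\,dV_g=o(\eps)\qquad\text{as }\eps\to0 .
\end{equation}

\begin{theorem}[The criterion]\label{thm:main}
Let \((X,\omega_0)\) be a K\"ahler manifold, let \(D\subset X\) be a compact smooth divisor, and let \(1/2<\beta<1\). The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence \eqref{eq:sequence} has a holomorphic splitting \(\sigma\) with \(c_\sigma(\omega_0)=0\).
\item[(b)] The class of \(\omega_0\) contains a cone metric of angle \(2\pi\beta\) with bounded curvature.
\item[(c)] It contains one whose sectional curvature is bounded above, or bounded below, near \(D\).
\item[(d)] It contains one which satisfies \eqref{eq:small}.
\end{enumerate}
\end{theorem}

The implication from (d) to (a) rests on a local statement, in which \(X\) is any complex manifold and \(D\) need not be compact.

\begin{theorem}[Holomorphic splitting]\label{thm:local}
Let \(1/2<\beta<1\), and let \(g\) be a cone metric satisfying \eqref{eq:small}. Then \eqref{eq:sequence} has a unique holomorphic splitting \(\sigma\) such that \(\partial\Phi\circ\sigma\) is holomorphic for every local potential \(\Phi\) of \(g\).
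\end{theorem}

As in \cite{dB}, the splitting will be a limit of the orthogonal complements of the slices. Without an expansion, we have to estimate their second fundamental forms directly.

Rescale the chart so that it contains \(\{\rho\le1\}\times\overline B_4\), where \(B_R=\{|y|<R\}\). Let \(K\) be whichever of \(K_\pm\) satisfies \eqref{eq:small}, and set
\[
 E(z)=1+\int_{B_4}K(z,y)\,dy .
\]
The volume form of \(g\) is comparable to \(\rho^{2\beta-2}dA\,dy\), and \(3-2\beta<2\). Hence
\begin{equation}\label{eq:E}
 \int_{\rho<\eps}E\,dA=o(\eps^{3-2\beta}).
\end{equation}
Let \(f=(\Gamma^1_{ab})\) be the matrix of Christoffel symbols in the coordinates \((z,y)\). We regard \(f(z)\) as a function of \(y\), and write \(\|\cdot\|\) for the norm of \(L^1(B_2)\).

\begin{lemma}[Estimates on the slices]\label{lem:slice}
For \(0<|z|\le1\) we have \(\|f(z)\|+\|\partial_{\bar z}f(z)\|\le CE(z)\).
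\end{lemma}

\begin{proof}
Choose \(\varsigma=\pm1\) so that \(\varsigma\) times the sectional curvature is at least \(-K\). Let \(\tau\) be the trace of the Ricci tensor over the real tangent space of the slice, and put \(\Theta=\varsigma\tau+4n^2K\).

For a real unit vector \(v\), the quadratic form \(J_v(x)=\varsigma R(x,v,v,x)\) has eigenvalues at least \(-K\) and trace \(\varsigma\Ric(v,v)\). If \(v\) is tangent to the slice, complete it to an orthonormal basis \(\{v_j\}\) of the tangent space of the slice. The eigenvalues of all the \(J_{v_j}\) are at least \(-K\) and add up to \(\varsigma\tau\). So \(\Theta\ge K\), and the eigenvalues of \(J_v\) lie in \([-\Theta,\Theta]\).

By polarization, \(R(x,v,v',x')+R(x,v',v,x')\) is bounded by \(C\Theta\) for complex unit vectors, provided that \(v,v'\) are tangent to the slice. Take \(v,v'\) of type \((1,0)\) and \(x,x'\) of type \((0,1)\). The two terms are then equal by the K\"ahler symmetries. Thus
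\begin{equation}\label{eq:good}
 |R(\partial_a,\bar\xi,\partial_b,\bar\xi')|\le C\Theta\,|\xi|_g|\xi'|_g
\end{equation}
for all \((1,0)\)-vectors \(\xi,\xi'\).

On a slice, \(\tau\,\omega^{n-1}\) is a constant multiple of \(\ddb F\wedge\omega^{n-2}\), where \(F=\log(\rho^{2-2\beta}\det g)\) is bounded. The restriction of \(\omega\) to the slice is closed and uniformly equivalent to the Euclidean form. Let \(\chi\ge0\) be a cutoff function on \(B_4\), equal to one on \(B_3\). Then
\[
 \Bigl|\int\chi\,\tau\,\omega^{n-1}\Bigr|
 \le C\Bigl|\int F\,\ddb\chi\wedge\omega^{n-2}\Bigr|\le C .
\]
Since \(\Theta\ge0\), it follows that
\begin{equation}\label{eq:Theta}
 \int_{B_3}\Theta(z,y)\,dy\le CE(z).
\end{equation}

As \(|\partial_z|_g|dz|_g\le C\), equations \eqref{eq:dbarGamma} and \eqref{eq:good} give \(|\partial_{\bar z}f|\le C\Theta\). With \eqref{eq:Theta}, this bounds \(\|\partial_{\bar z}f\|\). Next, integrate \eqref{eq:bochner} with \(i=a\) and \(k=b\) against a cutoff function on \(B_3\). By \eqref{eq:good} and \eqref{eq:Theta},
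\[
 \int_{B_2}|\nabla_a\partial_b|_g^2\,dy\le CE(z).
\]
Since \(\Gamma^1_{ab}=dz(\nabla_a\partial_b)\) and \(|dz|_g\le C\), we get \(\|f\|\le CE^{1/2}\le CE\).
\end{proof}

Let \(\ell=\partial_z-\nu^a\partial_a\) be the vector field orthogonal to the slices, so that
\begin{equation}\label{eq:nu}
 g_{a\bar c}\,\nu^a=g_{1\bar c}.
\end{equation}

\begin{lemma}[Almost holomorphic complements]\label{lem:almost}
There is a sequence \(z_j\to0\) such that the functions \(\nu_j=\nu(z_j,\cdot)\) satisfy \(\|\bar\partial\nu_j\|\to0\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slice} and \eqref{eq:E}, we have \(\int_{\rho<\eps}\|f\|\,dA=o(\eps)\). So \(\oint_{|\zeta|=\delta}\|f(\zeta)\|\,|d\zeta|\to0\) along a sequence \(\delta\to0\). The Cauchy--Pompeiu formula therefore has no contribution from the origin:
\[
 f(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{f(\zeta)}{\zeta-z}\,d\zeta
 -\frac1\pi\int_{|\zeta|<1}\frac{\partial_{\bar\zeta}f(\zeta)}{\zeta-z}\,dA(\zeta)
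\]
in \(L^1(B_2)\), for \(0<|z|<1\). A dyadic decomposition and \eqref{eq:E} show that \(\int E(\zeta)|\zeta|^{-1}dA<\infty\). So the right-hand side at \(z=0\) defines an element \(f_0\in L^1(B_2)\), and for \(|z|<1/2\),
\[
 \|f(z)-f_0\|\le C|z|+C\int\frac{|z|\,E(\zeta)}{|\zeta|\,|\zeta-z|}\,dA(\zeta).
\]
The mean of the right-hand side over \(\eps/2<|z|<\eps\) is at most
\[
 C\eps+C\int\frac{E(\zeta)}{|\zeta|}\min\Bigl(1,\frac{\eps}{|\zeta|}\Bigr)dA(\zeta).
\]
By \eqref{eq:E}, the annulus \(\delta/2<|\zeta|<\delta\) contributes \(o(\delta^{2-2\beta})\) when \(\delta\le\eps\), and \(\eps\,o(\delta^{1-2\beta})\) when \(\delta>\eps\). Since \(1-2\beta<0<2-2\beta\), the mean is \(o(\eps^{2-2\beta})\). Thus there are \(z_j\to0\) with
\begin{equation}\label{eq:f-rate}
 \|f(z_j)-f_0\|=o(|z_j|^{2-2\beta}).
\end{equation}

The component of \(\nabla_b\partial_c\) orthogonal to the slice is \(\Gamma^1_{bc}\ell\). Differentiating \(g(\ell,\partial_{\bar c})=0\) with respect to \(\bar y^b\) therefore gives
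\(g_{a\bar c}\,\partial_{\bar b}\nu^a=|\ell|_g^2\,\overline{\Gamma^1_{bc}}\). As \(|\ell|_g^2\) is comparable to \(\rho^{2\beta-2}\), this reads
\begin{equation}\label{eq:dbarnu}
 \rho^{2-2\beta}\,\partial_{\bar b}\nu^a=Q^{a\bar c}\,\overline{f_{bc}},
\end{equation}
where \(Q\) is a Hermitian matrix with \(C^{-1}\le Q\le C\).

By \eqref{eq:nu} and \eqref{eq:QI}, \(\rho^{2-2\beta}\nu=O(\rho^{1-\beta})\). So the left-hand side of \eqref{eq:dbarnu}, at \(z=z_j\), tends to zero in the sense of distributions on \(B_2\). Along a subsequence, \(Q(z_j,\cdot)\) converges weakly-\(*\) in \(L^\infty\) to some \(Q_0\ge C^{-1}\), while \(f(z_j)\to f_0\) strongly in \(L^1\). Hence \(Q_0^{a\bar c}\,\overline{(f_0)_{bc}}=0\), and so \(f_0=0\). The lemma now follows from \eqref{eq:f-rate} and \eqref{eq:dbarnu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let \(\Phi\) be a local potential; it is \(C^1\) by Lemma~\ref{lem:potential}. We first show that the \(\nu_j\) subconverge. Let \(\mathcal N\) be the fundamental solution of \(\sum_b\partial_b\partial_{\bar b}\) on \(\C^{n-1}\), and put
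\[
 r_j=\sum_b(\partial_b\mathcal N)*(1_{B_2}\,\partial_{\bar b}\nu_j),\qquad h_j=\nu_j-r_j .
\]
Then \(\|r_j\|\to0\) by Lemma~\ref{lem:almost}, and \(h_j\) is harmonic on \(B_2\).

Let \(\psi=(1-|y|^2)^{2n}\) on \(B_1\), and let \(I_j=\int_{B_1}\psi|h_j|^2\). At a point at distance \(d\) from \(\partial B_1\), the interior estimates for harmonic functions on the ball of radius \(d/2\) give
\[
 |h_j|+d\,|\nabla h_j|\le Cd^{-(n-1)}d^{-n}I_j^{1/2}.
\]
So \(\psi h_j\) vanishes on \(\partial B_1\) and has Lipschitz norm at most \(CI_j^{1/2}\). On the slice \(z=z_j\), equation \eqref{eq:nu} says that \(g_{a\bar c}\nu_j^a=\partial_{\bar c}\Phi_z\). Integrating by parts,
\[
 C^{-1}I_j\le\int_{B_1}\psi\,g_{a\bar c}\,h_j^a\overline{h_j^c}
 =-\int_{B_1}\Phi_z\,\partial_{\bar c}\bigl(\psi\overline{h_j^c}\bigr)
  -\int_{B_1}\psi\,g_{a\bar c}\,r_j^a\overline{h_j^c}
 \le CI_j^{1/2}.
\]
Thus \(I_j\) is bounded. Along a subsequence, \(\nu_j\) converges in \(L^1_{\mathrm{loc}}(B_1)\) to a limit \(\nu_0\), which is holomorphic by Lemma~\ref{lem:almost}.

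By \eqref{eq:nu} again, on the slice \(z=z_j\) we have
\[
 \partial_{\bar c}\bigl(\Phi_z-\nu_j^a\,\partial_a\Phi\bigr)=-\partial_a\Phi\;\partial_{\bar c}\nu_j^a ,
\]
and this tends to zero in \(L^1\). Since \(\Phi\) is \(C^1\), the function \(\Phi_z-\nu_0^a\partial_a\Phi\) is holomorphic on \(\{0\}\times B_1\). So \(\sigma([\partial_z])=\partial_z-\nu_0^a\partial_a\) is a local splitting with the required property.

This property does not depend on the chart or on the potential. Two local splittings having it differ by a holomorphic vector field \(V\) on \(D\) such that \(V^a\partial_a\Phi|_D\) is holomorphic. Then \(V^a\partial_a\partial_{\bar c}(\Phi|_D)=0\). The complex Hessian of \(\Phi|_D\) is the weak limit of \((g_{a\bar c})(z,\cdot)\) as \(z\to0\), so it is bounded and uniformly positive. Hence \(V=0\). The local splittings are therefore unique, and they glue.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
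Lemma~\ref{lem:atlas-splitting} and Proposition~\ref{prop:construct} show that (a) implies (b), and clearly (b) implies (c). The region \(\{\rho<\eps\}\) has volume \(O(\eps^{2\beta})=o(\eps)\), so (c) implies (d).

Suppose that \(\omega_0+\ddb\varphi\) satisfies \eqref{eq:small}, and let \(\sigma\) be given by Theorem~\ref{thm:local}. By Lemma~\ref{lem:potential}, \(\xi=\partial\varphi\circ\sigma\) is a well-defined global section of \(N^*\). For each local potential \(\phi\) of \(\omega_0\), the section \(\partial\phi\circ\sigma+\xi\) is holomorphic. So \(\xi\) is smooth, and \(c_\sigma(\omega_0)=-[\bar\partial\xi]=0\).
\end{proof}

The next result shows that \(o(\eps)\) cannot be replaced by \(O(\eps)\) in \eqref{eq:small}. The rate \(\rho^{1-2\beta}\) appears as an upper bound in Song--Wang \cite[Theorem~4.6]{SongWang}, for polyhomogeneous metrics of bounded Ricci curvature. It appears as a lower bound in \cite{dB}, for admissible metrics.

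\begin{corollary}[Sharp curvature growth]\label{cor:growth}
In the setting of Theorem~\ref{thm:main}, suppose that \textup{(a)} fails, and let \(p=2\beta/(2\beta-1)\). For every cone metric in the class of \(\omega_0\), neither \(K_+\) nor \(K_-\) is \(o(\rho^{1-2\beta})\), and neither is in \(L^p(dV_g)\) near \(D\). On the other hand, the class always contains a cone metric with \(|\Rm|=O(\rho^{1-2\beta})\), and hence with \(\Rm\in L^q\) near \(D\) for all \(q<p\).
\end{corollary}

\begin{proof}
If \(K_\pm=o(\rho^{1-2\beta})\), then \eqref{eq:small} holds by integration. If \(K_\pm\in L^p\), it holds by H\"older's inequality, because \(2\beta(1-1/p)=1\). This proves the first assertion.

For the second, choose a Hermitian metric on \(\cO(D)\) which restricts on \(N=\cO(D)|_D\) to the quotient metric induced by \(\omega_0\). Near \(D\) put
\[
 \omega=\omega_0+\ddb\bigl(|s|^{2\beta}-|s|^2\bigr).
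\]
At each \(x\in D\), take an adapted chart centred at \(x\) in which the coordinate frame is \(\omega_0\)-orthonormal at \(x\). These charts can be obtained from finitely many fixed ones by affine changes depending smoothly on \(x\). Their discs \(\{y=0\}\) then cover a neighbourhood of \(D\), and the estimates below are uniform in \(x\). Up to a pluriharmonic function, \(\omega\) has the potential
\[
 |y|^2+G|w|^2+F,
\]
where \(F\) and \(G\) are smooth in \((z,y)\), \(G(x)=1\), and \(F\) vanishes to order three at \(x\).

Let \(r=|w|\), so that \(\rho\le r\). For \(j\ge1\), the operator \(e_1^j\) is \(w^{-j}\) times a polynomial in \(z\partial_z\) without constant term. So on \(\{y=0\}\), a derivative in cone coordinates of normal order \(j\ge1\) and tangential order \(t\) is \(O(\rho r^{-j})\) for \(G\), and \(O(\rho^{\max(1,3-t)}r^{-j})\) for \(F\). It follows that on \(\{y=0\}\) the complex Hessian of the potential tends to the identity, the third derivatives are bounded, and the fourth derivatives are \(O(\rho r^{-2})=O(\rho^{1-2\beta})\). We conclude by \eqref{eq:R} and Lemma~\ref{lem:glue}.
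\end{proof}

The surface in the following statement is the higher genus version of Serre's well-known ruled surface over an elliptic curve.

\begin{corollary}[Splitting is not sufficient]\label{cor:ruled}
There is a smooth curve \(D\) in a projective surface \(X\) such that \eqref{eq:sequence} splits holomorphically but, for every \(\beta\in(1/2,1)\), each cone metric on \(X\) has sectional curvature unbounded both above and below.
\end{corollary}

\begin{proof}
Let \(\Sigma\) be a compact Riemann surface of genus at least two, with a K\"ahler form \(\omega_\Sigma\) and a holomorphic \(1\)-form \(\theta\neq0\). Let \(v\) be an antiholomorphic function on the universal cover \(\widetilde\Sigma\) with \(dv=\bar\theta\). Then \(v(\gamma x)=v(x)+a_\gamma\) for \(\gamma\in\pi_1(\Sigma)\), with constants \(a_\gamma\). Define
\[
 X=(\widetilde\Sigma\times\C\mathbb P^1)/\pi_1(\Sigma),\qquad
 \gamma(x,t)=(\gamma x,t+a_\gamma),\qquad D=\{t=\infty\}.
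\]
The projection \(\pi\colon X\to\Sigma\) makes \(X\) a ruled surface, so \(X\) is projective and \(b_2(X)=2\).

In the coordinate \(z=1/t\) the action is \(z\mapsto z/(1+a_\gamma z)\), which preserves \(\partial_z|_D\). Thus \(N\) is trivial, and \(\partial_z\) defines a holomorphic splitting \(\sigma\). It is the only one, because \(\Sigma\) has no nonzero holomorphic vector fields.

The form \(\eta=\ddb\log(1+|t-v|^2)\) descends to \(X\setminus D\). It extends smoothly over \(D\), with local potential \(\phi=\log(|z|^2+|1-zv|^2)\). Since \(\partial_z\phi|_D=-v\), we find
\[
 c_\sigma(\eta)=-[\bar\theta]\neq0\quad\text{in }H^1(\Sigma,\cO),
 \qquad
 c_\sigma(\pi^*\omega_\Sigma)=0 .
\]
The integral of \(\eta\) over a fibre is \(2\pi\). So every K\"ahler form \(\omega_0\) is cohomologous to \(\lambda\eta+\lambda'\pi^*\omega_\Sigma\) for some real \(\lambda,\lambda'\) with \(\lambda>0\). By the \(\partial\bar\partial\)-lemma, \(c_\sigma(\omega_0)=-\lambda[\bar\theta]\neq0\). The result follows from Theorem~\ref{thm:main} and Remark~\ref{rem:richberg}.
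\end{proof}

\begin{corollary}[When splitting is sufficient]\label{cor:surfaces}
In the setting of Theorem~\ref{thm:main}, the following hold.
\begin{enumerate}
\item[(i)] If \(H^1(D,N^*)=0\), then the class of \(\omega_0\) contains a cone metric with bounded curvature if and only if \eqref{eq:sequence} splits holomorphically.
\item[(ii)] If \(n=2\), then some neighbourhood of \(D\) carries a cone metric with bounded curvature if and only if \eqref{eq:sequence} splits holomorphically.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate, and the necessity in (ii) is Theorem~\ref{thm:local}. Let \(n=2\), let \(\sigma\) be a splitting, and let \(U\) be a neighbourhood of \(D\) with no compact component. The top-degree cohomology of a coherent sheaf on a connected noncompact complex manifold vanishes \cite{Siu}. So \(H^2(U,\cO(-2D))=0\), and the restriction map \(H^1(U,\cO(-D))\to H^1(D,N^*)\) is onto.

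Lift \(-c_\sigma(\omega_0)\) to a \(\bar\partial\)-closed \((0,1)\)-form on \(U\) with values in \(\cO(-D)\subset\cO\). Locally this form is \(\bar\partial(z_\alpha u_\alpha)\) with \(u_\alpha\) smooth, and the differences \(z_\alpha u_\alpha-z_\gamma u_\gamma\) are holomorphic. Hence \(\eta=\ddb\,2\re(z_\alpha u_\alpha)\) is a global closed form on \(U\). Its pullback to \(D\) is zero, and \(c_\sigma(\eta)=-c_\sigma(\omega_0)\). For large \(M\), the form \(\omega_0+\eta+M\,\ddb|s|^2\) is K\"ahler on a smaller neighbourhood of \(D\), and its obstruction class vanishes. Apply Theorem~\ref{thm:main} on that neighbourhood.
\end{proof}

\subsection{Remarks}

\begin{remark}
For an admissible metric, the image of the splitting in Theorem~\ref{thm:local} is the line bundle \(L_g\) of \cite{dB}. So that theorem contains the splitting result of \cite{dB}. The pointwise asymptotic formula for the mixed curvature proved there is additional information about admissible metrics, which we do not recover.
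\end{remark}

\begin{remark}
The obstruction can be nonzero even when \(D\) has a holomorphic tubular neighbourhood. With \(\Sigma\) and \(\theta\) as above, let \(X\) be the product of \(\Sigma\) and an elliptic curve with flat coordinate \(z\). Take \(D=\{z=0\}\) and
\[
 \omega_0=\omega_\Sigma+i\,(dz+\theta)\wedge\overline{(dz+\theta)} .
\]
The splitting is again unique, and \(c_\sigma(\omega_0)=[\bar\theta]\neq0\). So this class contains no cone metric with bounded curvature. In particular \cite[Theorem~1.1(1)]{ADVLN}, which in the arXiv version is stated for every K\"ahler class, needs a restriction on the class.
\end{remark}

\begin{remark}
For K\"ahler--Einstein cone metrics on compact \(X\), condition \eqref{eq:small} forces more than splitting. Use a \(\beta\)-atlas adapted to the splitting \(\sigma\) of Theorem~\ref{thm:local}. If \(z_\alpha=uz+u'z^2+\cdots\) in a second chart \((z,y)\), the Jacobian determinant \(J\) of the transition satisfies
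\[
 \partial_z\log J=2u'/u=2\,\partial_z\log(z_\alpha/z)\qquad\text{on }D .
\]
Hence \(c_\sigma(c_1(X))=2c_\sigma(c_1(D))\). The class \(c_1(X)-(1-\beta)c_1(D)\) is a multiple of the K\"ahler class, so Theorem~\ref{thm:main} and its proof give \((1+\beta)\,c_\sigma(c_1(D))=0\). Thus the cocycle \((u'/u)\,dz\) is a coboundary, and the terms \(u'\) can be removed by changing the defining functions. In the terminology of Abate--Bracci--Tovena \cite{ABT}, \(D\) is \(1\)-comfortably embedded.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:main}(c), sectional curvature cannot be replaced by bisectional curvature. Indeed, the standard reference metric always has bisectional curvature bounded above, by a result of Li--Rubinstein \cite[Appendix~A]{JMR}. The upper bound stated in \cite[Proposition~1]{dBRicci} should likewise be read as a bound on the holomorphic sectional curvature, which is what its proof gives.
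\end{remark}

\begin{remark}
The condition in Theorem~\ref{thm:all} is empty when \(\beta\le1/2\) or \(\beta=1\), as it must be. For non-integer \(\beta\), the transitions in a \(\beta\)-atlas satisfy \eqref{eq:ztransition} and \(y_\alpha=F(y_\gamma)+O(|z_\gamma|^{\lceil2\beta\rceil})\). These are the coordinate conditions of \cite{ABT} for \(D\) to be \((\lceil2\beta\rceil-1)\)-splitting and \((\lceil\beta\rceil-1)\)-comfortably embedded.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether Corollary~\ref{cor:surfaces}(ii) holds for \(n\ge3\). By Theorem~\ref{thm:main}, this would follow if a K\"ahler form with vanishing obstruction class always existed near a split divisor. We have also not treated one-sided curvature bounds for \(\beta>1\).
\end{remark}

\end{document}
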